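\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[left=2.50cm, right=2.50cm, top=2.00cm, bottom=2.00cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{repthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\SSS}{\mathfrak{S}}

\title{\textbf{A short proof of an identity for $h$-polynomials of poset associahedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
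Galashin's poset associahedron $\AAA(P)$ is a simple polytope attached to a finite connected poset $P$. When $P$ has a proper autonomous chain, a theorem of Nguyen expresses the $h$-polynomial of $\AAA(P)$ through type B Narayana polynomials and the posets in which the chain is replaced by antichains. We give a short, self-contained proof. The $h$-polynomials satisfy a recurrence over order ideals, and this recurrence takes the same form for the ordinary generating function over chains as for the exponential generating function over antichains. The two series therefore differ only by a change of variable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Galashin \cite{Gal24} associated to every finite connected poset $P$ with at least two elements a simple polytope $\AAA(P)$, the \textit{poset associahedron}, whose faces are indexed by the \textit{tubings} of $P$. Chains give the classical associahedra, and claws give the permutohedra. We write $h_P(x)$ for the $h$-polynomial of $\AAA(P)$, so that the coefficient of $x^i$ in $h_P(x+1)$ is the number of $i$-dimensional faces.

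A subposet $S\subseteq P$ is \textit{autonomous} if each element of $P-S$ is below all of $S$, above all of $S$, or incomparable to all of $S$. Such a subposet can be replaced by any other poset, which inherits its relations with $P-S$. Nguyen and Sack \cite{NS25} proved that replacing $S$ by its dual does not change $h_P(x)$. They also conjectured a formula for the replacement of a chain by antichains \cite[Conjecture 6.2]{NS23}, and Nguyen \cite{Ngu24} proved it.

The formula involves the type B Narayana polynomials
\[ B_k(x)=\sum_{j=0}^{k-1}\binom{k-1}{j}^2x^j. \]
If $w\in\SSS_n$ has cycles of lengths $\lambda_1,\ldots,\lambda_\ell$, put $\ell_w=\ell$ and $B_w(x)=B_{\lambda_1}(x)\cdots B_{\lambda_\ell}(x)$. The purpose of this paper is to give a simpler proof of Nguyen's theorem.

\begin{repthm}{\ref{thm:main}}[{\cite[Theorem 3.1]{Ngu24}}]
Suppose that $P$ is a finite connected poset and that $S\subsetneq P$ is an autonomous chain with $n\geq1$ elements. Write $P_i$ for the result of replacing $S$ with an $i$-element antichain. Then
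\[ h_P(x)=\frac{1}{n!}\sum_{w\in\SSS_n}B_w(x)\,h_{P_{\ell_w}}(x). \]
\end{repthm}

The only earlier proof we know of is the one in \cite{Ngu24}. It contracts the tubes inside $S$, encodes the tubes that partly overlap $S$ by a decomposition from \cite{NS25}, and transports them to the posets $P_i$ by a bijection involving permutations and ordered set partitions. This leaves an identity between Stirling numbers and the face numbers of associahedra and cyclohedra, which is proved by a second bijection, on tubings of directed cycles and paths.

Our proof uses none of these steps, and it never examines how a tube meets $S$. Tubings appear only in one inclusion--exclusion argument, valid for all posets, which gives a recurrence over order ideals (Lemma \ref{lem:ideals}). Summing over the ideals of a chain multiplies ordinary generating functions, and summing over the ideals of an antichain multiplies exponential generating functions. Hence the chain series and the antichain series satisfy the same recurrence. Matching their initial conditions is what produces the polynomials $B_k(x)$.

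The tools are classical. Inclusion--exclusion over sources goes back to Robinson's enumeration of acyclic digraphs \cite{Rob73}. The sum over ideals is the convolution product for the Hopf algebra of posets, and Lemma \ref{lem:ideals} is closely related to the antipode formula of Aguiar and Ardila \cite[Section 15.3]{AA17}, although we do not use that theory. Apart from the definition of $\AAA(P)$, we rely only on the exponential formula and Lagrange inversion.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:main}, we deduce the theorem from an equality of two power series and prove the recurrence. That equality is proved in Section \ref{sec:proof}. Section \ref{sec:inverse} records the inverse identity, which comes as a by-product.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poset associahedra and face numbers}

All posets are finite, and subsets carry the induced order. We write $C_m$ and $A_m$ for the chain and the antichain with $m\geq0$ elements. An \textit{ideal} is a downward closed subset, possibly empty. A nonempty poset is \textit{connected} if its Hasse diagram, or equivalently its comparability graph, is connected.

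\begin{definition}\label{def:tubing}
Let $Q$ be a poset.
\begin{itemize}
\item A \textit{tube} is a connected subset $\tau\subseteq Q$ that is \textit{convex}, meaning that $p<q<r$ and $p,r\in\tau$ imply $q\in\tau$.
\item For disjoint tubes $\sigma$ and $\tau$, we write $\sigma\prec\tau$ if some element of $\sigma$ is below some element of $\tau$.
\item An \textit{extended tubing} is a set of tubes, each with at least two elements, that are pairwise nested or disjoint and form no cycle $\tau_1\prec\cdots\prec\tau_k\prec\tau_1$.
\item A \textit{tubing} is an extended tubing that does not have $Q$ itself as a member.
\end{itemize}
\end{definition}

Let $Q$ be connected with $|Q|\geq2$. By \cite[Theorem 1.2]{Gal24}, the polytope $\AAA(Q)$ has dimension $|Q|-2$, and its faces of codimension $k$ correspond to the tubings with $k$ tubes. Thus
\begin{equation}\label{eqn:h}
h_Q(x)=\sum_{T\text{ tubing of }Q}(x-1)^{|Q|-2-|T|}.
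\end{equation}

\subsection{Polynomials and power series}

All power series have coefficients in the field $\QQ(x)$. Since $\binom{k-1}{j}=\binom{k-1}{k-1-j}$, we have
\begin{equation}\label{eqn:B}
B_k(x)=[t^{k-1}]\,\big((1+t)(1+xt)\big)^{k-1}.
\end{equation}
Throughout the paper, $u$ denotes the series
\[ u=\sum_{k\geq1}B_k(x)\frac{z^k}{k}=z+(1+x)\frac{z^2}{2}+(1+4x+x^2)\frac{z^3}{3}+\cdots. \]
The exponential formula for permutations \cite[Corollary 5.1.9]{Sta99} gives
\begin{equation}\label{eqn:exp}
[z^n]\,\frac{u^i}{i!}=\frac1{n!}\sum_{w\in\SSS_n,\ \ell_w=i}B_w(x).
\end{equation}
We use Lagrange inversion \cite[Section 5.4]{Sta99} in the following form. If $\phi$ and $g$ are power series with $\phi(0)\neq0$, and the series $v=v(z)$ satisfies $v=z\phi(v)$, then
\begin{equation}\label{eqn:lagrange}
[z^k]\,g(v)=\frac1k\,[t^{k-1}]\,g'(t)\phi(t)^k\qquad(k\geq1).
\end{equation}

\section{The main theorem}\label{sec:main}

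\begin{thm}\label{thm:main}
Suppose that $P$ is a finite connected poset and that $S\subsetneq P$ is an autonomous chain with $n\geq1$ elements. Write $P_i$ for the result of replacing $S$ with an $i$-element antichain. Then
\[ h_P(x)=\frac{1}{n!}\sum_{w\in\SSS_n}B_w(x)\,h_{P_{\ell_w}}(x). \]
\end{thm}

The proof passes through disconnected posets, so we extend the $h$-polynomial to them, in two ways.

\begin{definition}\label{def:weights}
For the one-element poset, let $\alpha(C_1)=1-x$ and $\beta(C_1)=x-1$. For a connected poset $Q$ with $|Q|\geq2$, let
\[ \alpha(Q)=(1-x)h_Q(x),\qquad \beta(Q)=-x\,\alpha(Q). \]
For an arbitrary poset, $\alpha$ and $\beta$ are the products of their values on the connected components. In particular, $\alpha(\emptyset)=\beta(\emptyset)=1$.
\end{definition}

Fix $P$ and $S$ as in the theorem. Let $L$ and $U$ be the sets of elements of $P-S$ lying below $S$ and above $S$, respectively. Every element of $L$ is below every element of $U$. For $X\subseteq P-S$ and any poset $Z$, let $X[Z]$ be the poset obtained from $X\cup S$ by replacing $S$ with $Z$. Thus the elements of $Z$ are above $X\cap L$, below $X\cap U$, and incomparable to the rest of $X$. If $X$ and $Z$ are nonempty, then
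\begin{equation}\label{eqn:connected}
X[Z]\text{ is connected}\iff X[C_1]\text{ is connected}.
\end{equation}
Indeed, collapsing $Z$ to a point preserves connectedness, and $X[Z]$ is a union of copies of $X[C_1]$ that all contain $X$.

For $\varphi\in\{\alpha,\beta\}$, define two power series in $z$:
\[ \varphi^C_X=\sum_{m\geq0}\varphi(X[C_m])\,z^m,\qquad
   \varphi^A_X=\sum_{m\geq0}\varphi(X[A_m])\,\frac{u^m}{m!}. \]

\begin{prop}\label{prop:series}
For every $X\subseteq P-S$, we have $\alpha^C_X=\alpha^A_X$ and $\beta^C_X=\beta^A_X$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:series}]
Take $X=P-S$. Then $X[C_n]=P$ and $X[A_i]=P_i$ for $i\geq1$. These posets have at least two elements and are connected by \eqref{eqn:connected}. Comparing the coefficients of $z^n$ in $\alpha^C_X=\alpha^A_X$ and dividing by $1-x$ gives
\[ h_P(x)=\sum_{i=1}^n h_{P_i}(x)\,[z^n]\frac{u^i}{i!}. \]
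By \eqref{eqn:exp}, this is the theorem.
\end{proof}

The proof of Proposition \ref{prop:series} needs just one fact about poset associahedra.

\begin{lemma}\label{lem:ideals}
For every nonempty poset $Q$,
\[ \sum_{I\text{ ideal of }Q}\alpha(I)\,\beta(Q-I)=0. \]
\end{lemma}

\begin{example}
For $Q=C_3$, the four ideals give
\[ x(x-1)h_Q(x)+(1-x)\cdot x(x-1)+(1-x)(x-1)+(1-x)h_Q(x)=0. \]
Hence $h_Q(x)=1+x$, as expected for a line segment.
\end{example}

\subsection{Proof of Lemma \ref{lem:ideals}}

Let $T$ be an extended tubing of a poset $Q$. The \textit{blocks} of $T$ are its maximal members, together with the singletons $\{q\}$ such that $q$ lies in no member of $T$. They partition $Q$ into tubes. Call $T$ \textit{full} if its blocks are the components of $Q$. If $Q$ has $c$ components, then
\begin{equation}\label{eqn:weights}
\alpha(Q)=(-1)^{c}\sum_{T\text{ full}}(x-1)^{|Q|-|T|},\qquad
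\beta(Q)=\sum_{T}(x-1)^{|Q|-|T|},
\end{equation}
where $T$ runs over extended tubings. To see this, note that all four expressions are multiplicative over components, and that both equalities hold for a single point. If $Q$ is connected and $|Q|\geq2$, each tubing $T$ gives two extended tubings, $T$ and $T\cup\{Q\}$, of which only the second is full. By \eqref{eqn:h}, the full ones contribute $(x-1)h_Q(x)$ in total and the others contribute $(x-1)^2h_Q(x)$. This proves \eqref{eqn:weights}.

By \eqref{eqn:weights}, the sum in the lemma is a weighted count of triples $(I,T_1,T_2)$, where $I$ is an ideal, $T_1$ is a full extended tubing of $I$, and $T_2$ is an extended tubing of $Q-I$. Since $I$ and $Q-I$ are convex, their tubes are exactly the tubes of $Q$ that they contain. The relation $\prec$ never leads from $Q-I$ to $I$, so $T=T_1\cup T_2$ is an extended tubing of $Q$. The components of $I$ form a set $M$ of blocks of $T$, each of which is an ideal of $Q$.

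Conversely, take an extended tubing $T$ of $Q$ and any set $M$ of blocks of $T$ that are ideals. Their union $I$ is an ideal. Its components are the members of $M$, because elements of disjoint ideals are incomparable. Each member of $T$ lies in a block, and hence in $I$ or in $Q-I$, so $(T,M)$ comes from exactly one triple. Therefore
\[ \sum_I\alpha(I)\beta(Q-I)=\sum_T(x-1)^{|Q|-|T|}\sum_M(-1)^{|M|}. \]
The inner sum vanishes provided that at least one block of $T$ is an ideal.

Suppose that no block is an ideal. Then for every block $\tau$ there is a block $\sigma\prec\tau$. Since $Q\neq\emptyset$, there is a cycle of blocks, and we choose a shortest one. If it contained consecutive terms $\sigma\prec\{q\}\prec\tau$, then $\sigma\neq\tau$ by convexity and $\sigma\prec\tau$ by transitivity of the order on $Q$, giving a shorter cycle. So the cycle consists of members of $T$, contrary to Definition \ref{def:tubing}. \qed

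\section{Proof of Proposition \ref{prop:series}}\label{sec:proof}

We use induction on $|X|$. The following lemma is the case $X=\emptyset$. Its proof uses the standard functional equation for the Narayana polynomials.

\begin{lemma}\label{lem:base}
We have $\alpha^C_\emptyset=\alpha^A_\emptyset=e^{(1-x)u}$ and $\beta^C_\emptyset=\beta^A_\emptyset=e^{(x-1)u}$.
\end{lemma}

\begin{proof}
The claims about antichains hold because $\alpha(A_m)=(1-x)^m$ and $\beta(A_m)=(x-1)^m$. Write $a=\alpha^C_\emptyset$ and $b=\beta^C_\emptyset$. Lemma \ref{lem:ideals}, applied to chains, says that $ab=1$. Since $\beta(C_m)=-x\alpha(C_m)$ for $m\geq2$, only $m=0$ and $m=1$ contribute to $b+xa$, and
\begin{equation}\label{eqn:ab}
b+xa=1+x-(1-x)^2z.
\end{equation}
Let $v=(a-1)/(1-xa)$. This series has no constant term, and $a=1/b=(1+v)/(1+xv)$. By \eqref{eqn:ab},
\[ (1-x)^2z=(a-1)(b-x)=\frac{(1-x)v}{1+xv}\cdot\frac{1-x}{1+v}, \]
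so $v=z(1+v)(1+xv)$. Apply \eqref{eqn:lagrange} to $g(t)=\log\frac{1+t}{1+xt}$, whose derivative is $\frac{1-x}{(1+t)(1+xt)}$. Using \eqref{eqn:B}, we get
\[ [z^k]\log a=\frac{1-x}{k}\,[t^{k-1}]\big((1+t)(1+xt)\big)^{k-1}=(1-x)\frac{B_k(x)}{k}. \]
Hence $a=e^{(1-x)u}$ and $b=e^{(x-1)u}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:series}]
Let $X\neq\emptyset$, and assume the proposition for all proper subsets of $X$. The symbol $*$ stands for either $C$ or $A$.

If $X[C_1]$ is disconnected, it has a component $Y\subseteq X$. Then $Y$ is a component of every $X[Z]$, so $\varphi^*_X=\varphi(Y)\,\varphi^*_{X-Y}$ for $\varphi\in\{\alpha,\beta\}$, and we are done by induction.

Now let $X[C_1]$ be connected, and put $\delta=\alpha^C_X-\alpha^A_X$. By \eqref{eqn:connected}, we have $\beta(X[Z])=-x\alpha(X[Z])$ for all nonempty $Z$. The terms with $m=0$ are the same for chains and antichains, so
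\begin{equation}\label{eqn:delta}
\beta^C_X-\beta^A_X=-x\delta.
\end{equation}
It remains to show that $\delta=0$.

The ideals of $X[Z]$ are the subposets $D[J]$, where $D$ is an ideal of $X$ and $J$ is an ideal of $Z$, subject to two restrictions:
\begin{itemize}
\item[(i)] if $D$ does not contain $X\cap L$, then $J=\emptyset$;
\item[(ii)] if $D$ meets $U$, then $J=Z$.
\end{itemize}
At most one of these applies to a given $D$, since an ideal of $X$ that meets $U$ contains $X\cap L$. The complement of $D[J]$ is $(X-D)[Z-J]$.

Apply Lemma \ref{lem:ideals} to the nonempty poset $X[C_m]$, multiply by $z^m$, and sum over $m\geq0$. Do the same for $X[A_m]$, with $u^m/m!$ in place of $z^m$. For $0\leq j\leq m$, the chain $C_m$ has one ideal $C_j$, with complement $C_{m-j}$, while $A_m$ has $\binom mj$ ideals $A_j$, each with complement $A_{m-j}$. In both cases, then, an unrestricted sum over $J$ becomes a product of series, and we obtain the same equation:
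\begin{equation}\label{eqn:same}
\sum_{D\text{ ideal of }X}\theta^*_D=0,\qquad\text{where}\quad
\theta^*_D=\begin{cases}
\alpha(D)\,\beta^*_{X-D}&\text{if (i) applies to $D$},\\[2pt]
\alpha^*_D\,\beta(X-D)&\text{if (ii) applies to $D$},\\[2pt]
\alpha^*_D\,\beta^*_{X-D}&\text{otherwise}.
\end{cases}
\end{equation}
By induction, $\theta^C_D=\theta^A_D$ unless $D=X$ or $D=\emptyset$. By Lemma \ref{lem:base}, these two terms are $\theta^*_X=F\alpha^*_X$ and $\theta^*_\emptyset=G\beta^*_X$, where $F\in\{1,e^{(x-1)u}\}$ and $G\in\{1,e^{(1-x)u}\}$ do not depend on $*$. Subtracting the two versions of \eqref{eqn:same} and using \eqref{eqn:delta} leaves
\[ (F-xG)\,\delta=0. \]
The series $F-xG$ has constant term $1-x\neq0$, so $\delta=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The inverse identity}\label{sec:inverse}

The change of variable from $z$ to $u$ has an explicit inverse, so we can also express antichain substitutions through chain substitutions. Let $c_k=(1-x)^{k-1}$ for odd $k$, and let $c_k=-(1+x)(1-x)^{k-2}$ for even $k$.

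\begin{cor}\label{cor:inverse}
In the setting of Theorem \ref{thm:main}, let $Q_j$ be the result of replacing $S$ with $C_j$. Then
\[ h_{P_n}(x)=\sum_{j=1}^n h_{Q_j}(x)\sum_{\substack{k_1+\cdots+k_j=n\\ k_1,\ldots,k_j\geq1}}\binom{n}{k_1,\ldots,k_j}c_{k_1}\cdots c_{k_j}. \]
\end{cor}

\begin{proof}
By Lemma \ref{lem:base} and \eqref{eqn:ab},
\[ z=\frac{1+x-e^{(x-1)u}-xe^{(1-x)u}}{(1-x)^2}=\sum_{k\geq1}c_k\frac{u^k}{k!}. \]
Proposition \ref{prop:series} with $X=P-S$ gives $\sum_{j\geq1}h_{Q_j}(x)z^j=\sum_{i\geq1}h_{P_i}(x)u^i/i!$. Substitute for $z$ and compare the coefficients of $u^n/n!$.
\end{proof}

\begin{example}
Let $P=C_4$, and let $S$ consist of its top three elements. Then $P_3$ is a claw, so $h_{P_3}(x)$ is an Eulerian polynomial, while the $h_{Q_j}(x)$ are Narayana polynomials. The corollary reads
\[ 1+4x+x^2=6(1+3x+x^2)-6(1+x)(1+x)+(1-x)^2. \]
\end{example}

\end{document}
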